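\documentclass[aps,onecolumn,preprint,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\met{$E_T^{\rm miss}$}
\def\mpar{E^{\rm miss}_\parallel}

\begin{document}

\begin{center}
{\Large \bf Top-Free Diboson-Jets from a Kinematic Mass Ceiling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
A boosted Higgs boson decaying through $WW^*\to l\nu q\bar q'$ forms a two-prong jet with an embedded lepton. Its main backgrounds, top-jets and $W$-strahlung, contain a real leptonic $W$. The transverse masses used against them bound the mass of the system from below, so heavy systems can always pass as light ones. Here we show that the same measurements also bound the mass from {\it above}. This ceiling has a closed form, is exact at any boost, and needs only the component of the missing momentum along the lepton. For narrow widths and exact measurements, requiring it to lie below $m_t$ rejects every contained top-jet, to all orders in QCD. The cut keeps 52\% of the Higgs-jets whose leptonic $W$ is on shell, or about a quarter of the semileptonic signal. For these jets we prove, at lowest order, that no top-free tagger with the same inputs keeps more, and that a top-free tagger using only visible momenta keeps none. We estimate that the companion lower bound reduces $W$-strahlung about fivefold at no cost in signal, and that the two bounds together reduce it about fifteenfold. All results are analytic, and we make no claim about detector-level performance.

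\section{Introduction}
\label{sec:intro}

A TeV-scale resonance decaying to $Zh$ produces a Higgs boson so energetic that its decay products merge. Son, Spethmann and Tweedie (SST) showed that the $h\to WW^*$ mode can then be tagged as a single ``diboson-jet''~\cite{SST}. Their semileptonic tagger combines lepton mini-isolation~\cite{miniiso}, a pair of subjets~\cite{BDRS}, and an upper cut on a reconstructed diboson mass. At $p_T\simeq1$~TeV it accepts 45\% of 125~GeV Higgs-jets, 7\% of semileptonic top-jets, and 3.4\% of jets with a radiated $W$. These two sources of real $W$ bosons supply nearly all of the background in $Zh\to(q\bar q)(l\nu q\bar q')$, one of their leading channels at every mass.

Diboson-jets have since become an experimental tool. CMS has searched for $Z'\to Zh$ with four-prong Higgs-jets~\cite{CMSZh} and has developed a transformer that classifies a jet from its constituents and secondary vertices~\cite{CMSpart}. In the semileptonic mode, a fine-tuned version of this network is followed by a fit to what is essentially a transverse mass~\cite{CMShww}. A di-Higgs search instead fits for the neutrino, using templates from simulated signal~\cite{CMShh}. The rejection achieved by these methods is determined numerically. Analytic treatments exist for hadronic top-jets and $h\to gg$~\cite{Dasgupta,Larkoski}, but we know of none for semileptonic diboson-jets.

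In this paper we ask whether the top background can be removed altogether, and at what cost. Cutting harder on a transverse mass is not the natural way to do so. Such a variable certifies that a system is {\it at least} as heavy as some value, whereas we want to certify that it is too light to be a top. The $W$ mass constraint supplies this certificate. Together with one component of the missing momentum, it confines the neutrino to a circle, on which the total mass has a maximum as well as a minimum. We find both, calculate the signal efficiency, and show that a cut on the maximum is the best possible top-free selection.

Several of our ingredients are known. Deriving variables from the boundary of the kinematically allowed masses is the approach of~\cite{ChengHan,Guide}. Our lower bound is a one-neutrino relative of the $W$-constrained masses of Barr, Gripaios and Lester~\cite{BGL}. Compatibility with a top or Higgs hypothesis underlies $M_{T2}^W$, topness and Higgsness~\cite{MT2W,topness,higgsness}. Conic loci for neutrinos appear in~\cite{Betchart}, singular edges of projected phase space in~\cite{Kim,DeRujula}, and neutrino reconstruction within top-jets in~\cite{Plehn,Chatterjee}. The closest application is the fit of~\cite{CMShh}, which also uses the $W$ mass. To our knowledge, the use of the upper bound as a tagger, its efficiency, and its optimality are new.

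Section~\ref{sec:tag} constructs the tagger and establishes its properties. Section~\ref{sec:search} estimates its effect on the $Z'$ search, and Section~\ref{sec:conc} concludes. The phase space integrals are worked out in Appendix~\ref{sec:details}, and Appendix~\ref{sec:detector} bounds the effects of widths and mismeasurement.

\section{Tagging Diboson-Jets with a Mass Ceiling}
\label{sec:tag}

Consider a jet containing a lepton $l$ and hadrons of total momentum $p_j$ and mass $m_j$. We suppose that it recoils against a visible system, so that the missing momentum belongs to the neutrino. We write
\[
M^2=(p_l+p_\nu+p_j)^2, \qquad m_{lj}^2=(p_l+p_j)^2 .
\]
Throughout this section, widths are neglected and measurements are exact. We take $m_W=80.4$~GeV, $m_h=125$~GeV and $m_t=172.5$~GeV.

The signal falls into two classes of equal rate. In class L the leptonic $W$ is on shell, and $m_j\le m_h-m_W=44.6$~GeV. In class H the hadronic $W$ is on shell, and the peak at $m_j=m_W$ is already a sharp handle. Class L has no visible peak and shares a real leptonic $W$ with the backgrounds. It is the class we address.

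\subsection{Floor and Ceiling}

The direction of \met\ is hard to measure on the angular scale of a boosted jet, and for that reason SST keep only its size. We likewise use only its component $\mpar$ along the lepton's transverse direction $\hat e$. Define two null vectors,
\beq
\bar n=\frac{p_l}{p_T(l)}=(\cosh\eta_l,\ \hat e,\ \sinh\eta_l),\qquad
n=\tfrac12(\cosh\eta_l,\ -\hat e,\ \sinh\eta_l),
\eeq
which satisfy $n\cdot\bar n=1$. Any momentum can be decomposed as
\beq
p_a=\omega_a\bar n+\frac{m_a^2+\omega_a^2\theta_a^2}{2\omega_a}\,n+\omega_a\vec\theta_a,\qquad
\omega_a=n\cdot p_a=\vec p_T(a)\cdot\hat e+\frac{p_l\cdot p_a}{2p_T(l)},
\label{eq:decomp}
\eeq
where $\vec\theta_a$ lies in the plane orthogonal to $n$ and $\bar n$. In a narrow jet, $\omega_a$ is approximately the $p_T$ and $\vec\theta_a$ is approximately the $\eta$--$\phi$ displacement from the lepton. Without any approximation,
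\beq
2p_a\cdot p_b=\omega_a\omega_b|\vec\theta_a-\vec\theta_b|^2+m_a^2\frac{\omega_b}{\omega_a}+m_b^2\frac{\omega_a}{\omega_b}.
\label{eq:dot}
\eeq
The lepton has $\omega_l=p_T(l)$ and $\vec\theta_l=0$, so the measured $p_l\cdot p_j$ determines $\theta_j=|\vec\theta_j|$.

Now impose $2p_l\cdot p_\nu=m_W^2$. Equations~(\ref{eq:decomp}) and~(\ref{eq:dot}) give
\beq
\omega_\nu=\mpar+\frac{m_W^2}{4p_T(l)},\qquad |\vec\theta_\nu|=\frac{m_W}{\sqrt{\omega_l\omega_\nu}} .
\eeq
(Jets with $\omega_\nu\le0$ are rejected.) The only remaining unknown is the angle $\chi$ between $\vec\theta_\nu$ and $\vec\theta_j$. Since $M^2=m_W^2+m_{lj}^2+2p_\nu\cdot p_j$, we find
\beq
M^2=\tfrac12(M_+^2+M_-^2)-\tfrac12(M_+^2-M_-^2)\cos\chi ,
\label{eq:chi}
\eeq
where
\beq
\boxed{\;M_\pm^2=m_W^2+m_{lj}^2+m_j^2\,\frac{\omega_\nu}{\omega_j}
+\omega_j\left(\frac{m_W}{\sqrt{\omega_l}}\pm\theta_j\sqrt{\omega_\nu}\right)^2\;}
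\label{eq:Mpm}
\eeq
Every jet whose lepton and neutrino come from a real $W$ therefore obeys
\beq
M_-\le M\le M_+ .
\label{eq:bounds}
\eeq
We call $M_-$ the {\it floor} and $M_+$ the {\it ceiling}. Both are attained on the circle, so neither can be tightened with these inputs.

For comparison, SST align the neutrino with the visible system. In the boosted limit, their mass is
\[
m_{\rm reco}^2=m_{lj}^2\,(1+\omega_\nu/\omega_{lj}),\qquad \omega_{lj}=\omega_l+\omega_j .
\]
By Eq.~(\ref{eq:dot}), $M^2=m_{\rm reco}^2+\omega_\nu\omega_{lj}|\vec\theta_\nu-\vec\theta_{lj}|^2$ at every point of the circle, so $m_{\rm reco}\le M_-$. Replacing their cut $m_{\rm reco}<130$~GeV by $M_-<130$~GeV can thus only remove background, and it loses no class L signal.

Our tagger requires
\beq
m_j\le m_h-m_W,\qquad M_-<130~{\rm GeV},\qquad M_+<M_c ,
\label{eq:tagger}
\eeq
with $m_h<M_c\le m_t$. Only the last cut costs class L signal. The cuts can be applied on top of any lepton, subjet or neural network requirement.

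\subsection{Top-Jets}
\label{sec:top}

Call a top-jet {\it contained} if $p_j$ includes all of the top's decay products other than the $W$.

\medskip
{\it (i) No contained top-jet has $M_+<m_t$.}
\medskip

Indeed, $p_l+p_\nu+p_j$ is then the top momentum plus the momentum of any other particles in the jet. Adding particles cannot lower an invariant mass, so $M\ge m_t$, and Eq.~(\ref{eq:bounds}) gives $M_+\ge m_t$. No dynamics enter this argument. It holds for any top spin and $p_T$, any amount of radiation in production or decay, and any contamination of the jet.

One might hope that a more elaborate tagger could remove the tops while keeping more signal. We settle this at the lowest order at which a top-jet has two subjets, comparing $h\to l\nu q\bar q'$ with $t\to l\nu bg$ for massless partons. By a tagger we mean an arbitrary acceptance probability depending on $p_l$, the two subjet momenta $p_1$ and $p_2$, and $\mpar$. We call it {\it top-free} if its top mistag rate is zero. We assume that the Higgs and top three-momenta have continuous distributions, with the top density positive everywhere.

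\medskip
{\it (ii) The class L efficiency of a top-free tagger is at most that of the cut $M_+<m_t$.}

\smallskip
{\it (iii) A top-free tagger that depends only on the visible momenta has zero class L efficiency.}
\medskip

To prove these statements, we compute the distribution of the inputs. In the coordinates of Eq.~(\ref{eq:decomp}), the neutrino phase space is
\beq
d^4p_\nu\,\delta(p_\nu^2)\,\delta(2p_l\cdot p_\nu-m_W^2)\ \to\ \frac{d\omega_\nu\,d\chi}{4\omega_l}.
\eeq
A parent of mass $m$ contributes a further factor $\delta(M^2-m^2)$. By Eq.~(\ref{eq:chi}), this has two roots $\pm\chi_m$ if $M_-<m<M_+$, and none if $m$ lies outside $[M_-,M_+]$. The density with respect to $d\omega_\nu$ and the visible phase space is therefore
\beq
f_m\ \propto\ \frac{w(\chi_m)+w(-\chi_m)}{\omega_l\sqrt{(M_+^2-m^2)(m^2-M_-^2)}},\qquad M_-<m<M_+ ,
\label{eq:density}
\eeq
where $w$ is the production density times the squared decay amplitude.

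The squared amplitude for $t\to l\nu bg$ is a nonzero rational function of the decay momenta, so it vanishes only on a set of measure zero. Hence $f_{m_t}>0$ almost everywhere in the region $M_-<m_t<M_+$, and a top-free tagger must vanish almost everywhere there. Gluons radiated in top production only add to the mistag rate. Every class L jet has $M_-\le m_h<m_t$, so those with $M_+>m_t$ lie in this region. The signal also has a density, $f_{m_h}$, so sets of measure zero contribute nothing to its efficiency. This proves (ii).

For (iii), fix the visible momenta of a class L jet. Almost surely $\theta_j>0$, so that $M_-<M_+$ for all $\omega_\nu>0$, and $M_+$ increases continuously and without bound as $\omega_\nu$ grows. At the true $\omega_\nu$ we have $M_-<m_t$. If $M_+\le m_t$ there, raise $\omega_\nu$ until $M_+$ just exceeds $m_t$. In either case there is an open interval of $\omega_\nu$ on which $M_-<m_t<M_+$. Thus $\int d\omega_\nu f_{m_t}>0$ at almost every visible configuration of the signal, and the tagger must reject almost all of them.

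No function of the visible momenta can therefore reproduce the ceiling cut, however flexible it is. The network of~\cite{CMSpart} also uses flavor information, which is outside the scope of (iii) and suppresses tops by a separate mechanism. Statement (i) applies equally to the tops that survive that network.

\subsection{Higgs-Jets}

The ceiling depends on the hadrons only through their total momentum. Its signal distribution is then fixed by Lorentz invariance and current conservation. In Appendix~\ref{sec:details} we reduce the class L efficiency $\epsilon$ to a double integral of elementary functions, Eq.~(\ref{eq:eff}). At fixed $m_j$, this result holds to all orders in QCD, for massless quarks and $p_T\gg m_h$. It assumes that $p_j$ consists of the $W^*$ decay products, and it does not include lepton or subjet requirements.

At the endpoint $m_j=m_h-m_W$, the integral collapses to
\beq
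\epsilon=\frac{M_c^2-m_h^2}{M_c^2-m_h^2+4m_W(m_h-m_W)} .
\label{eq:endpoint}
\eeq
Table~\ref{tab:eff} shows that the efficiency changes very little down to the lower limit $m_j=20$~GeV used by SST. The shape of the $W^*$ spectrum therefore hardly matters. The optimal top-free efficiency is about 52\%, and lowering the cut to 150~GeV for safety still leaves about 35\%.

\begin{table}[tp]
\centering
\begin{tabular}{l|cccc}
 & $\ m_j=20$ GeV\ \ & \ 30 GeV\ \ & \ 40 GeV\ \ & \ 44.6 GeV\ \\ \hline
$M_c=m_t$        & 0.53 & 0.52 & 0.51 & 0.50 \\
$M_c=150$ GeV\ \ & 0.37 & 0.36 & 0.34 & 0.32
\end{tabular}
\caption{\it Efficiency of the cuts in Eq.~(\ref{eq:tagger}) for class L Higgs-jets, from Eq.~(\ref{eq:eff}).}
\label{tab:eff}
\end{table}

\subsection{$W$-strahlung}

Jets with a radiated $W$ have a continuous spectrum in $M$. By Eq.~(\ref{eq:bounds}), the ceiling removes all of this spectrum above $M_c$. The size of the remainder depends on dynamics, and here we offer only an estimate.

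We use the quasi-collinear $q\to q'W$ splitting function~\cite{CHT} and let the $W$ decay isotropically. We give the quark a mass $m_j$ without changing its $\omega$ or $\vec\theta$, roughly as a parton shower would. The probability of generating that mass then cancels in ratios of mistag rates. Table~\ref{tab:mistag} gives these ratios at $m_j=30$~GeV, in the bulk of the signal.

The floor alone lowers the rate by a factor of about five at unchanged signal efficiency. Adding the ceiling brings the factor to about fifteen and eliminates the tops. Spin correlations, hard wide-angle gluons, gluon-initiated jets and lepton thresholds are all omitted, and could shift the $W$-strahlung ratios by $O(1)$ factors.

\begin{table}[tp]
\centering
\begin{tabular}{l|ccc}
 & \ class L Higgs\ \ & \ $W$-strahlung\ \ & \ contained top\ \\ \hline
$m_{\rm reco}<130$ GeV (SST)          & 1    & 1    & 1 \\
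$M_-<130$ GeV                         & 1    & 0.20 & $\le1$ \\
$M_-<130$ GeV, $M_+<m_t$              & 0.52 & 0.06 & 0 \\
$M_-<130$ GeV, $M_+<150$ GeV\ \       & 0.36 & 0.04 & 0
\end{tabular}
\caption{\it Tag and mistag rates at $m_j=30$~GeV, relative to the mass cut of~\cite{SST}. The $W$-strahlung column is a model estimate.}
\label{tab:mistag}
\end{table}

\section{$Z'\to Zh$ Search}
\label{sec:search}

A search need not discard the jets that fail Eq.~(\ref{eq:tagger}). It can split an existing signal region into a top-free category and a remainder. Suppose the first holds a fraction $f$ of the signal and a fraction $g$ of the background. Adding the two values of $S/\sqrt B$ in quadrature multiplies the original significance by
\beq
\left[\frac{f^2}{g}+\frac{(1-f)^2}{1-g}\right]^{1/2}=\left[1+\frac{(f-g)^2}{g(1-g)}\right]^{1/2}\ \ge\ 1 .
\label{eq:gain}
\eeq

As an illustration, take the $(q\bar q)(l\nu q\bar q')$ channel at $m_{Z'}=1$~TeV. After all cuts, SST find 5.1~fb of $t\bar t$ and 4.2~fb of $Wjj$. Treating Table~\ref{tab:mistag} as representative gives
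\[
g\simeq0.06\times4.2/9.3\simeq0.03 .
\]
According to Eq.~(\ref{eq:spectrum}), 82\% of class L has $m_j>20$~GeV. Counting class H as well,
\[
f\simeq0.52\times0.82/1.82\simeq0.23 .
\]
Equation~(\ref{eq:gain}) then lowers the cross section needed for discovery in this channel by a factor of about 1.5. It also raises $S/B$ in the new category by a factor of about eight. These figures assume contained, well-measured tops, and that the other analysis cuts leave $f$ and $g$ unchanged.

The gain requires an appreciable background. With 100~fb$^{-1}$, the new category would hold about 25 background events at 1~TeV. At 2~TeV the composition is nearly the same (0.072~fb of $t\bar t$ and 0.058~fb of $Wjj$), and the same gain needs a few ab$^{-1}$. At 3~TeV the channel is limited mainly by signal rate.

\section{Conclusions}
\label{sec:conc}

We have shown that the mass of a semileptonic jet with a real $W$ is bounded from above by a simple function of measured quantities. In the ideal limit, this removes contained top-jets completely and keeps about half of the Higgs-jets with an on-shell leptonic $W$. At lowest order that fraction is the largest possible for the given inputs, and no tagger based on visible momenta alone can be top-free on this class at nonzero efficiency. The ceiling needs no training, and Eq.~(\ref{eq:bounds}) does not need a large boost. It can therefore also be used in single-Higgs and di-Higgs analyses such as~\cite{CMShww,CMShh}.

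Our improvement has clear limits. It does not apply to fully hadronic diboson-jets or to events with an invisible $Z$. The optimality statement does not cover taggers that use flavor information or the second component of \met. Finally, a real detector will let some tops through. Appendix~\ref{sec:detector} shows how large a fluctuation this takes, but the leakage rate, and any numerical comparison with the CMS methods, would require a simulation that we have not performed.

\appendix

\section{Analysis Details}
\label{sec:details}

Let $p_W=p_l+p_\nu$ and $\omega=\omega_W+\omega_j$. Define the fractions $x=\omega_W/\omega$, $\bar x=1-x$ and $y=\omega_l/\omega_W$, and the rescaled distances
\[
u=\omega|\vec\theta_j-\vec\theta_W|,\qquad \rho=\omega|\vec\theta_l-\vec\theta_W|,\qquad d=\omega|\vec\theta_l-\vec\theta_j| .
\]
Since $\vec\theta_W=y\vec\theta_l+(1-y)\vec\theta_\nu$, Eq.~(\ref{eq:dot}) gives
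\beq
\rho=\frac{m_W}{x}\sqrt{\frac{1-y}{y}},\qquad M^2=M_0^2+x\bar x\,u^2,\qquad M_0^2=\frac{m_W^2}{x}+\frac{m_j^2}{\bar x}.
\eeq
As the neutrino goes around its circle, $u$ ranges from $|d-\rho|$ to $d+\rho$. Thus
\beq
M_\pm^2=M_0^2+x\bar x\,(d\pm\rho)^2 .
\label{eq:ellipse}
\eeq
The ceiling cut is $d+\rho<U$, where $x\bar xU^2=M_c^2-M_0^2$. In words, the lepton must lie inside an ellipse whose foci are the $W$ and the hadronic system. Let $\phi$ be the angle between these two objects' separation and the lepton's displacement from the $W$, so that $d^2=u^2+\rho^2-2u\rho\cos\phi$. For $u<U$ the cut becomes
\beq
\rho<\frac{U^2-u^2}{2(U-u\cos\phi)} .
\label{eq:rhomax}
\eeq

\subsection{Signal}

Sum over all hadronic states of momentum $p_j$. For a conserved current, the result is $(p_j^\mu p_j^\nu-m_j^2g^{\mu\nu})$ times a function of $m_j^2$. Contracting with the lepton tensor through the $hWW$ vertex gives a weight proportional to
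\[
4(p_l\cdot p_j)(p_\nu\cdot p_j)+m_W^2m_j^2 .
\]
Let $\theta^*$ be the angle between $\vec p_l$ and $\vec p_j$ in the $W$ rest frame. Set $K=m_h^2-m_W^2-m_j^2$ and $\lambda=K^2-4m_W^2m_j^2$. Then $4p_{l,\nu}\cdot p_j=K\mp\sqrt\lambda\cos\theta^*$, and the weight is proportional to $\lambda\sin^2\theta^*+8m_W^2m_j^2$. Normalized to unit average, this is
\beq
1-\kappa P_2(\cos\theta^*),\qquad \kappa=\frac{\lambda}{\lambda+12m_W^2m_j^2}.
\label{eq:weight}
\eeq
QCD corrections affect only the $m_j$ spectrum, which at lowest order is the familiar~\cite{KM}
\beq
\frac{d\Gamma}{dm_j^2}\propto\frac{\sqrt\lambda\,(\lambda+12m_W^2m_j^2)}{(m_W^2-m_j^2)^2}.
\label{eq:spectrum}
\eeq

For $p_T\gg m_h$ the lepton's direction approaches that of the Higgs, and $n$ becomes independent of the decay. In the Higgs rest frame, the $W$ has momentum $p=\sqrt\lambda/2m_h$ and energy $E=\sqrt{p^2+m_W^2}$. Let $\Theta$ be its angle to $-\vec n$. Because the Higgs is a scalar, $\cos\Theta$ is uniformly distributed. We have
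\beq
x=\frac{E+p\cos\Theta}{m_h},\qquad k\equiv x\bar x\,u=p\sin\Theta .
\eeq

In the $W$ rest frame, again take the polar axis along $-\vec n$. The hadronic system has momentum $m_hp/m_W$, with transverse component $\bar xu$ and longitudinal component $m_W\bar x/x-K/2m_W$. Its polar angle $\beta$ therefore satisfies
\beq
\sin\beta=\frac{m_W\sin\Theta}{E+p\cos\Theta},\qquad \cos\beta=-\frac{p+E\cos\Theta}{E+p\cos\Theta}.
\eeq
A lepton at polar angle $\vartheta$ has $y=\cos^2(\vartheta/2)$, and so $\rho=(m_W/x)\tan(\vartheta/2)$. Its azimuth relative to the hadrons is $\phi$. With $\Delta=M_c^2-m_h^2=x\bar x(U^2-u^2)$, Eq.~(\ref{eq:rhomax}) reads $\cos\vartheta>C$, where
\beq
C=\frac{t^2-1}{t^2+1},\qquad t=\frac{2m_W}{x\Delta}\left(\sqrt{k^2+x\bar x\Delta}-k\cos\phi\right).
\eeq
We insert the addition theorem,
\[
P_2(\cos\theta^*)=P_2(\cos\beta)P_2(\cos\vartheta)+\tfrac34\sin2\beta\sin2\vartheta\cos\phi+\tfrac34\sin^2\!\beta\sin^2\!\vartheta\cos2\phi ,
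\]
into Eq.~(\ref{eq:weight}) and integrate $\frac12d\cos\vartheta$ from $C$ to 1. The efficiency is
\beq
\epsilon=\int_{-1}^1\frac{d\cos\Theta}{2}\int_0^\pi\frac{d\phi}{\pi}\left[\frac{1-C}{2}-\kappa J\right],
\label{eq:eff}
\eeq
with
\begin{align}
J={}&\tfrac14P_2(\cos\beta)\,C(1-C^2)+\tfrac14\sin2\beta\cos\phi\,(1-C^2)^{3/2}\nonumber\\
&+\tfrac18\sin^2\!\beta\cos2\phi\,(1-C)^2(2+C).
\end{align}
At the endpoint, $p=\kappa=0$ and $x=m_W/m_h$. Then $t^2=4m_W(m_h-m_W)/\Delta$ and $\epsilon=1/(1+t^2)$, which is Eq.~(\ref{eq:endpoint}).

The other entries of Table~\ref{tab:eff} were evaluated by hand. We averaged over $\phi=30^\circ,90^\circ,150^\circ$ and used three-point Gaussian quadrature in $\cos\Theta$. The node values are listed in Table~\ref{tab:nodes}. Spot checks of the dominant first term with the two-point rule agree to better than 0.01.

\begin{table}[tp]
\centering
\begin{tabular}{|c|c|ccc|ccc|}\hline
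$m_j$ (GeV) & $\kappa$ & \multicolumn{3}{c|}{$M_c=m_t$} & \multicolumn{3}{c|}{$M_c=150$ GeV}\\ \hline
20 & \ 0.68\ \ & \ 0.785\ & \ 0.500\ & \ 0.319\ \ & \ 0.591\ & \ 0.350\ & \ 0.172\ \ \\
30 & 0.39 & 0.727 & 0.502 & 0.348 & 0.543 & 0.345 & 0.199\\
40 & 0.11 & 0.622 & 0.500 & 0.403 & 0.441 & 0.334 & 0.245\\ \hline
\end{tabular}
\caption{\it The $\phi$ integral in Eq.~(\ref{eq:eff}) at $\cos\Theta=\sqrt{3/5},\,0,\,-\sqrt{3/5}$. The weights are $5/18,\,8/18,\,5/18$.}
\label{tab:nodes}
\end{table}

\subsection{$W$-strahlung}

For a massless quark, the splitting probability summed over transverse and longitudinal $W$ bosons is~\cite{CHT}
\beq
dP\propto dx\,dk^2\ \frac{(1+\bar x^2)k^2+2\bar x^2m_W^2}{x\,(k^2+\bar xm_W^2)^2},\qquad k=x\bar x\,u .
\eeq
From here on we measure distances in units of $m_W/(x\sqrt{\bar x})$, so that $\rho^2=\bar x(1-y)/y$. For an isotropic decay, $y$ is uniform and
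\beq
dP\propto dx\,dy\,\frac{d^2u}{\pi}\left[\frac{1+\bar x^2}{x}\,\frac{1}{1+u^2}-\frac{x}{(1+u^2)^2}\right].
\eeq
At fixed $d$ and $\rho$, the averages of $(1+u^2)^{-1}$ and $(1+u^2)^{-2}$ around the circle are $1/Q$ and $(1+d^2+\rho^2)/Q^3$, where $Q^2=(1+d^2-\rho^2)^2+4\rho^2$. Integrating over $d^2$ from zero gives the cumulative weight
\beq
F(d)=\frac{1+\bar x^2}{x}\ln\frac{1+d^2-\rho^2+Q}{2}-\frac x2\left(1+\frac{d^2-\rho^2-1}{Q}\right).
\eeq

Each selection is an interval $d_1<d<d_2$, possibly empty, and its rate is proportional to
\[
G=\int dx\,dy\,[F(d_2)-F(d_1)] .
\]
For a cut at mass $m$, the intervals follow from
\begin{align}
m_{\rm reco}<m:&\qquad d^2<\frac{\bar xm^2-m_j^2}{m_W^2}\left(\frac xy+\frac{x^2}{\bar x}\right),\\
M_\pm<m:&\qquad (d\pm\rho)^2<\frac{x\,(m^2-M_0^2)}{m_W^2}.
\end{align}
We evaluated $G$ by hand at $m_j=30$~GeV, to roughly 10\% accuracy.

For the SST cut, $0<x<0.947$. The $y$ integrals at the Gaussian nodes $x=(0.107,0.473,0.840)$ are $(4.4,2.3,0.73)$, which gives $G\simeq2.3$.

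With the floor cut, $0.421<x<0.908$. We use the Chebyshev nodes $x=(0.493,0.665,0.837)$, with weights $(0.135,0.191,0.135)$. The $y$ integrals are:
\begin{itemize}
\item $(1.28,1.12,0.55)$ for the floor alone, giving $G\simeq0.46$;
\item $(0.26,0.39,0.29)$ after adding $M_+<m_t$, giving $G\simeq0.15$;
\item $(0.22,0.12,0.18)$ at $x=(0.665,0.493,0.837)$ after adding $M_+<150$~GeV, giving $G\simeq0.08$.
\end{itemize}
The ratios of these values to 2.3 appear in Table~\ref{tab:mistag}.

\section{Widths and Detector Effects}
\label{sec:detector}

The density in Eq.~(\ref{eq:density}) has an integrable peak at $M_+=m_t$. A practical cut should therefore sit some distance below the top mass. We now quantify the protection that this margin gives.

Suppose first that decay products of total momentum $q$ are lost from the jet, for instance through grooming. Let $E_q^*$ be their energy in the top rest frame, and let $m_*$ be the top's actual mass. The captured system has
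\beq
M^2\ge(p_t-q)^2\ge m_*^2-2m_*E_q^* .
\eeq

Next, let the actual $l\nu$ mass be $\mu$, let the reconstructed $\omega_\nu$ be $r_\nu$ times its true value, and let the measured hadronic four-momentum be $r_jp_j$. We take the lepton to be well measured. Define
\beq
s_j=\min(1,r_j),\qquad s=\min(s_j,\ r_\nu,\ m_W^2/\mu^2).
\eeq
Equation~(\ref{eq:Mpm}), evaluated with $\mu$ and the true momenta, is an upper bound on $M^2$. Writing $m_{lj}^2=m_j^2+2p_l\cdot p_j$, it is a sum of five nonnegative terms. When we pass to the measured quantities, these terms are multiplied by at least $s$, $s_j^2$, $s_j$, $ss_j$ and $ss_j$, respectively. Each factor is at least $ss_j$, and so
\beq
(M_+^{\rm meas})^2\ \ge\ s\,s_j\,\left(m_*^2-2m_*E_q^*\right).
\label{eq:robust}
\eeq
Within this error model, the top mistag rate is at most the probability that the right-hand side falls below $M_c^2$. This holds for any error distributions and correlations.

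For $M_c=150$~GeV, a top that passes because of a single effect must have one of the following:
\begin{itemize}
\item a top mass below 150~GeV, or a $W$ mass above 92~GeV;
\item more than 21~GeV lost from the jet, measured in the top rest frame;
\item $\omega_\nu$ underestimated by more than 24\%;
\item the hadronic momentum underestimated by more than 13\%.
\end{itemize}
These conditions are necessary but not sufficient, and several smaller fluctuations can combine as in Eq.~(\ref{eq:robust}). Overestimating $\omega_\nu$ or the hadronic momentum, or adding hadrons to the jet, only raises the ceiling. Such effects cost signal efficiency but cannot admit a top.

\end{document}
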